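\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\rmlt}[1]{\mathrm{Mlt}_r(#1)}
\newcommand{\setof}[2]{\{#1\mid #2\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Bol loops of order $p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A loop is right Bol if the identity $((zx)y)x=z((xy)x)$ holds in it. Burn showed in $1978$ that right Bol loops of order $p^2$, $p$ a prime, are groups. Right Bol loops of order $p^3$ have so far been classified for $p=2$ and, with the help of a computer, for $p=3$. We classify them for every odd prime $p$, both up to isomorphism and up to isotopism, and we give multiplication formulas for all of them.

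Exactly $p+10$ of these loops are centrally nilpotent. The others have trivial center and correspond to the irreducible quadratic polynomials and, when $p>3$, the irreducible cubic polynomials over $\F_p$, taken up to a scaling of the variable. For $p>3$ the total number of isomorphism classes is $(2p^2+11p+71)/6$ if $p\equiv 1\pmod 3$, and $(2p^2+11p+63)/6$ if $p\equiv 2\pmod 3$. We also determine the nuclei and the right multiplication groups.
\end{abstract}

\keywords{Bol loop, Bruck loop, Bol loop of order $p^3$, central nilpotence, isotopism, twisted subgroup, $p$-group of maximal class, irreducible polynomial}

\subjclass[2020]{Primary: 20N05; Secondary: 20D15, 11T06.}

\maketitle

\section{Introduction}

Unless stated otherwise, $p$ denotes an odd prime.

There are five groups of order $p^3$, whatever the value of $p$, and each of them has a nontrivial center. We determine all right Bol loops of this order. Their number grows quadratically with $p$, and for large $p$ nearly all of them have trivial center.

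Two constructions are needed. For $i$, $j\in\F_p$, represented by integers in $\{0,\dots,p-1\}$, let $\kappa(i,j)=\lfloor (i+j)/p\rfloor$ be the carry. Put $\varepsilon=1$ if $p=3$, and $\varepsilon=0$ if $p>3$. Given $\alpha$, $\beta$, $\mu\in\F_p$, define $N(\alpha,\beta,\mu)$ on $\F_p^3$ by
\begin{equation}\label{Eq:N}
    (i,x,u)(j,y,v)=\bigl(i+j,\ x+y,\ u+v+iy(i+j+\mu)+\alpha\kappa(i,j)+(\beta+\varepsilon)\kappa(x,y)\bigr).
\end{equation}

Call a monic polynomial $f\in\F_p[X]$ \emph{admissible} if it is irreducible and either $\deg f=2$, or $\deg f=3$ and $p>3$. Let $f_i$ be the coefficient of $X^i$ in $f$. For $s\in\F_p$ put
\[
    \Phi_f(s)=\begin{pmatrix} s&1\\ -f_0&s+f_1\end{pmatrix}\ \text{ if $\deg f=2$},\qquad
    \Phi_f(s)=\begin{pmatrix} s&1\\ s^3-2f_0&3s^2+2f_2s+2f_1\end{pmatrix}\ \text{ if $\deg f=3$}.
\]
The determinants are $f(s)$ and $2f(s)$, respectively, so these matrices are invertible. Viewing the elements of $\F_p^2$ as row vectors, define $Q_f$ on $\F_p\times\F_p^2$ by
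\begin{equation}\label{Eq:Qf}
    (i,u)(j,v)=\bigl(i+j,\ u+v\,\Phi_f(j/2)^{-1}\Phi_f(i+j/2)\bigr).
\end{equation}

Our results are collected in the next theorem.

\begin{theorem}\label{Th:Main}
Let $p$ be an odd prime and let $\nu$ be a non-square in $\F_p$.
\begin{enumerate}
\item[(i)] Up to isomorphism, the nonassociative right Bol loops of order $p^3$ are precisely the loops $N(\alpha,\beta,\mu)$ with $\alpha$, $\beta$, $\mu\in\F_p$ and the loops $Q_f$ with $f$ admissible.
\item[(ii)] The loops $N(\alpha,\beta,\mu)$ are centrally nilpotent of class $2$, with center of order $p$. They form $p+5$ isomorphism classes, represented by
\[
    N(\alpha,0,\mu),\quad \alpha,\,\mu\in\{0,1\},\qquad\text{and}\qquad N(0,\beta,\mu),\quad \beta\in\{1,\nu\},\ 0\le\mu\le (p-1)/2.
\]
The four representatives with $\mu=0$ are the nonassociative right Bruck loops of order $p^3$, and every $N(\alpha,\beta,\mu)$ is isotopic to exactly one of them.
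\item[(iii)] The loops $Q_f$ have exponent $p$ and trivial center. Let $f$, $g$ be admissible and $n=\deg f$. Then $Q_f$ and $Q_g$ are isomorphic if and only if $g(X)=\lambda^{-n}f(\lambda X)$ for some $\lambda\in\F_p^*$, and they are isotopic if and only if $g(X)=\lambda^{-n}f(\lambda X+r)$ for some $\lambda\in\F_p^*$, $r\in\F_p$.
\item[(iv)] The number of right Bol loops of order $p^3$, the five groups included, is as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
    &p=3&p\equiv 1\ (\mathrm{mod}\ 3)&p\equiv 2\ (\mathrm{mod}\ 3)\\ \hline
    \text{up to isomorphism}&15&(2p^2+11p+71)/6&(2p^2+11p+63)/6\\
    \text{up to isotopism}&10&(p+35)/3&(p+31)/3
\end{array}
\]
\item[(v)] In a nonassociative right Bol loop of order $p^3$, the left nucleus is a normal subloop of order $p^2$, and the middle and right nuclei are equal to the center. The right multiplication group of $N(\alpha,\beta,\mu)$ has order $p^4$ and nilpotency class $3$. That of $Q_f$ has order $p^5$, and its class is $2$ or $4$ according as $f$ is quadratic or cubic.
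\end{enumerate}
\end{theorem}

For instance, there are $28$ right Bol loops of order $125$ and $41$ of order $343$. No part of the proof depends on machine computation.

\subsection{Related results}

The basic theory of Bol loops was developed by D.~Robinson \cite{Robinson}. R.~Burn \cite{Burn} showed that there are no nonassociative right Bol loops of order $p^2$ or $2p$, and that there are six of order $8$. The classification for a product of two distinct odd primes was begun by H.~Niederreiter and K.~Robinson \cite{NR} and finished by M.~Kinyon, G.~Nagy and P.~Vojt\v{e}chovsk\'y \cite{KNV}.

At order $p^3$ two subvarieties are understood. Moufang loops of order $p^3$ are groups by a result of O.~Chein \cite{Chein}. Bruck loops of order $p^3$ were classified for $p>3$ by G.~Bianco and M.~Bonatto \cite{BB} by means of quandles, and I.~Stuhl and P.~Vojt\v{e}chovsk\'y \cite{SV} enumerated Bruck loops of small odd prime power orders. G.~Glauberman \cite{GlI,GlII} had proved that Bruck loops and Moufang loops of odd prime power order are centrally nilpotent.

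Central nilpotence fails for Bol loops, so they cannot all be found by central extensions. Starting from a Latin square of A.~Keedwell, T.~Foguel and M.~Kinyon \cite{FK} obtained two isotopic right Bol loops of order $27$ with trivial center. G.~E.~Moorhouse \cite{Moorhouse} found eight nonassociative ones with nontrivial center. The work closest to ours is the following theorem of A.~Grishkov, M.~Kinyon and P.~Vojt\v{e}chovsk\'y, whose proof combines theoretical arguments with a computer search.

\begin{theorem}[\cite{GKV}]\label{Th:27}
Up to isomorphism there are exactly $15$ right Bol loops of order $27$, ten of which are nonassociative.
\end{theorem}

The paper \cite{GKV} also contains constructions of these ten loops. For $p=3$ our formulas describe the same loops, and our argument gives a proof of Theorem \ref{Th:27} by hand. As far as we know, no classification has been available for any prime $p>3$. The loops attached to cubic polynomials, which dominate the count, have no counterpart of order $27$.

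Three-dimensional differentiable Bol loops with solvable Lie triple systems were classified by \'A.~Figula \cite{Figula}, and real analogs of our groups of class $3$ and $4$ occur in her work. Over an algebraically closed field the polynomial $f$ has roots and \eqref{Eq:Qf} is only a rational operation. See A.~Grishkov and G.~Nagy \cite{GN} for local algebraic Bol loops of this kind.

\subsection{Outline of the paper}

In Section \ref{Sc:Prelim} we encode a right Bol loop of $p$-power order by a $p$-group $G$, an involutory automorphism $\tau$ of $G$, and a subgroup $H$. The ingredients of this encoding are known. They are R.~Baer's description of loops by transversals \cite{Baer}, Glauberman's results on twisted subgroups \cite{GlI,GlII}, and the group generated by the graph of the inversion map, due to M.~Aschbacher \cite{Aschbacher} (see also \cite[Section 3]{FKP}). A group with an involution is used in the same way in \cite[Section 2.4]{KNV} to decide isomorphism of Bruck loops of odd order. For Bol loops one must keep track of $H$ as well.

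In Section \ref{Sc:Groups} we let $\tau$ act on the lower central series of $G$. For a nonassociative loop of order $p^3$ this shows that $G$ has class $2$, $3$ or $4$, and that $H$ lies in an abelian subgroup of index $p$. From there on the problem is linear. Class $3$ is treated in Section \ref{Sc:Nilpotent} and gives the loops $N(\alpha,\beta,\mu)$. Classes $2$ and $4$ are treated in Section \ref{Sc:Centerless}. In these two cases $H$ yields a loop exactly when a certain determinant, a polynomial of degree $2$ or $3$, has no root in $\F_p$. We count the loops in Section \ref{Sc:Count}.

\section{Preliminaries on Bol loops of odd prime power order}\label{Sc:Prelim}

Maps act on the right. In a group $G$ we put $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and we denote the lower central series by $G=G_1\ge G_2\ge\cdots$. If $g$ has odd order, then $g^{1/2}$ is its square root in $\langle g\rangle$, and $g^{j/2}=(g^{1/2})^j$.

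\subsection{Bol loops and twisted subgroups}

We refer to \cite{Bruck} for loop theory. Let $Q$ be a loop with identity element $1$. Write $R_x$ for the right translation $y\mapsto yx$, and put $R_Q=\setof{R_x}{x\in Q}$ and $\rmlt{Q}=\langle R_Q\rangle$. The set $R_Q$ is sharply transitive on $Q$, and together with the element $1$ it determines the multiplication.

The \emph{left}, \emph{middle} and \emph{right nucleus} consist of those $x$ for which, respectively, $(xy)w=x(yw)$, $(yx)w=y(xw)$ and $(yw)x=y(wx)$ hold for all $y$, $w\in Q$. Thus $x$ is in the middle nucleus if and only if $R_xR_Q\subseteq R_Q$, and in the right nucleus if and only if $R_QR_x\subseteq R_Q$. The left nucleus is the set of fixed points of the stabilizer of $1$ in $\rmlt{Q}$. The \emph{center} $Z(Q)$ consists of the elements that lie in all three nuclei and commute with every element.

A \emph{twisted subgroup} of a group is a subset $T$ such that $1\in T$ and $s^{-1}$, $sts\in T$ for all $s$, $t\in T$. The loop $Q$ is \emph{right Bol} if $R_xR_yR_x=R_{(xy)x}$ for all $x$, $y\in Q$. In that case powers are well defined and $R_x^n=R_{x^n}$ for $n\in\Z$ \cite{Robinson}. Hence $R_Q$ is a twisted subgroup. If $Q$ is finite, then all cycles of $R_x$ have the same length, so the order of $R_x$ divides $|Q|$. A right Bol loop is \emph{right Bruck} if $x\mapsto x^{-1}$ is an automorphism.

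We need one deep result.

\begin{theorem}[{\cite[Theorem 15]{GlII}, see also \cite[Section 4]{FKP}}]\label{Th:Gl}
Let $G$ be a finite group generated by a twisted subgroup $T$ all of whose elements have odd order. If $|T|$ is a power of $p$, then $G$ is a $p$-group.
\end{theorem}

When an automorphism $\tau$ with $\tau^2=1$ acts on a group $A$, we put
\[
    A^+=\setof{g\in A}{g^\tau=g},\qquad A^-=\setof{g\in A}{g^\tau=g^{-1}}.
\]
Then $A^+$ is a subgroup and $A^-$ is a twisted subgroup. The following facts are standard.

\begin{lemma}\label{Lm:Involution}
Let $\tau$ be an automorphism of a finite $p$-group $G$ with $\tau^2=1$.
\begin{enumerate}
\item[(i)] Every $g\in G$ is uniquely of the form $ck$ with $c\in G^+$, $k\in G^-$. If $G$ is abelian, then $G=G^+\times G^-$.
\item[(ii)] If $L\unlhd G$ is $\tau$-invariant, then $(G/L)^\pm$ is the image of $G^\pm$, and $|G^-|=|L^-|\cdot|(G/L)^-|$.
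\item[(iii)] If a twisted subgroup $T\subseteq G^-$ generates $G$, then $T=G^-$.
\item[(iv)] If $G=\langle G^-\rangle$, then $\tau$ acts on $G_i/G_{i+1}$ by inversion for $i$ odd, and trivially for $i$ even.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $g=ck$, then $(g^\tau)^{-1}g=k^2$, which determines $k$. Conversely, $k=((g^\tau)^{-1}g)^{1/2}$ lies in $G^-$, and $(gk^{-1})^\tau=g^\tau k^2k^{-1}=gk^{-1}$.

(ii) The first claim follows from the existence part of (i) in $G$ and the uniqueness part in $G/L$. It gives $|G^+|=|L^+|\cdot|(G/L)^+|$, and the second claim follows by (i).

(iii) For $k\in G^-$ write $g=k^{1/2}=t_1\cdots t_n$ with $t_i\in T$. Then $k=(g^\tau)^{-1}g=t_n\cdots t_1t_1\cdots t_n\in T$.

(iv) The abelian group $G/G_2$ is generated by inverted elements. Now use induction, noting that commutation induces a bilinear map $G_i/G_{i+1}\times G/G_2\to G_{i+1}/G_{i+2}$ whose image generates.
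\end{proof}

\subsection{Bol triples}

A \emph{Bol triple} $(G,\tau,H)$ consists of a finite $p$-group $G$, an automorphism $\tau$ of $G$ with $\tau^2=1$, and a subgroup $H\le G$, subject to the following conditions:
\begin{enumerate}
\item[(T1)] $G=\langle G^-\rangle$;
\item[(T2)] $|G:H|=|G^-|$, and no nonidentity element of $H$ is conjugate in $G$ to an element of $G^-$;
\item[(T3)] $H\cap Z(G)^+=1$.
\end{enumerate}
An \emph{isomorphism} of triples is a group isomorphism that intertwines the automorphisms and maps the first subgroup onto the second.

In a Bol triple, $G^-$ is sharply transitive on the right cosets of $H$. Indeed, let $Hgk=Hg\ell$ with $k$, $\ell\in G^-$, and put $r=\ell^{1/2}$. Then $k\ell^{-1}\in H^g$ and $(k\ell^{-1})^r=r^{-1}kr^{-1}\in G^-$, so $k=\ell$ by (T2). The map $k\mapsto Hgk$ is therefore injective, and it is bijective since $|G:H|=|G^-|$. Consequently
\[
    Hg\cdot Hk=Hgk\qquad (g\in G,\ k\in G^-)
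\]
defines a loop $\cQ(G,\tau,H)$ on the cosets, with identity element $H$. Its right translations are the permutations induced by the twisted subgroup $G^-$, so it is right Bol.

\begin{proposition}\label{Pr:Triples}
Every right Bol loop of $p$-power order is isomorphic to the loop of a Bol triple. The loops of two Bol triples $(G,\tau,H)$ and $(\bar G,\bar\tau,\bar H)$ are
\begin{enumerate}
\item[(i)] isomorphic if and only if $(G,\tau,H)\cong(\bar G,\bar\tau,\bar H)$,
\item[(ii)] isotopic if and only if $(G,\tau,H^g)\cong(\bar G,\bar\tau,\bar H)$ for some $g\in G$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Q$ be a right Bol loop of $p$-power order. The set $T=\setof{(R_x,R_x^{-1})}{x\in Q}$ is a twisted subgroup of $\rmlt{Q}\times\rmlt{Q}$, and $G_Q=\langle T\rangle$ is a $p$-group by Theorem \ref{Th:Gl}. Let $\tau_Q$ interchange the two coordinates, and let $H_Q=\setof{(\varphi,\psi)\in G_Q}{1\varphi=1}$. Lemma \ref{Lm:Involution}(iii) gives $G_Q^-=T$, so (T1) holds. Condition (T2) holds because $\rmlt{Q}$ is transitive and $R_x$ has no fixed points for $x\ne 1$. An element of $H_Q\cap Z(G_Q)^+$ has the form $(\varphi,\varphi)$, where $\varphi$ fixes a point and centralizes a transitive group. Hence $\varphi=1$, and (T3) holds. The map $H_Q(\varphi,\psi)\mapsto 1\varphi$ is an isomorphism $\cQ(G_Q,\tau_Q,H_Q)\to Q$.

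(i) It suffices to show that a Bol triple $(G,\tau,H)$ with loop $Q$ is isomorphic to $(G_Q,\tau_Q,H_Q)$. Let $\rho$ be the action of $G$ on the cosets of $H$. The homomorphism $g\mapsto(g\rho,g^\tau\rho)$ maps $G^-$ onto $T$, and hence $G$ onto $G_Q$. It intertwines $\tau$ and $\tau_Q$, and the preimage of $H_Q$ is $H$. Its kernel $L$ is $\tau$-invariant and contained in $H$. By (T2) we have $L^-=1$, so $L=L^+$. Then $L\cap Z(G)=1$ by (T3), and $L=1$ because $G$ is a $p$-group.

(ii) Let $Q=\cQ(G,\tau,H)$. Up to isomorphism, the loop isotopes of $Q$ are the principal isotopes $x\circ y=(x/c)(e\backslash y)$ with $c$, $e\in Q$ \cite{Bruck}. Such an isotope has identity element $ec$, and its set of right translations is $R_c^{-1}R_Q$. Let $d=c^{1/2}$ and transport the isotope along the bijection $R_d^{-1}$. The set of right translations becomes $R_dR_c^{-1}R_QR_d^{-1}=R_d^{-1}R_QR_d^{-1}=R_Q$, and the identity element becomes $(ec)/d$, which can be any element of $Q$. So the isotopes of $Q$ are obtained by keeping $R_Q$ and declaring an arbitrary coset $Hg$ to be the identity element. As the stabilizer of $Hg$ is $H^g$, the resulting loop is isomorphic to $\cQ(G,\tau,H^g)$.
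\end{proof}

\begin{lemma}\label{Lm:Dictionary}
Let $(G,\tau,H)$ be a Bol triple and $Q=\cQ(G,\tau,H)$.
\begin{enumerate}
\item[(i)] The left nucleus of $Q$ is $\setof{Hg}{g\in N_G(H)}$. In particular, $Q$ is a group if and only if $H\unlhd G$.
\item[(ii)] $Z(Q)=\setof{Hk}{k\in Z(G)^-}$.
\item[(iii)] If $H\cap Z(G)=1$, then $\rmlt{Q}\cong G$, and the middle and right nuclei are equal to $Z(Q)$.
\item[(iv)] $Q$ is right Bruck if and only if $H=G^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify the triple with $(G_Q,\tau_Q,H_Q)$ when convenient.

(i) The coset $Hg$ is fixed by $H$ if and only if $g\in N_G(H)$.

(ii) We must show that $x\in Z(Q)$ if and only if $R_x$ commutes with every $R_y$. Necessity is clear. For sufficiency, note that $R_xR_y=R_yR_x=R_x^{1/2}R_yR_x^{1/2}\in R_Q$. Hence $x$ commutes with every element and lies in the middle and right nuclei. Also $(xy)w=1R_xR_yR_w=1R_yR_wR_x=x(yw)$.

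(iii) The kernel of the action of $G$ on $Q$ is a normal subgroup meeting $Z(G)$ trivially, so the action is faithful. For $k$, $\ell\in G^-$, each of the conditions $k\ell\in G^-$ and $\ell k\in G^-$ is equivalent to $k\ell=\ell k$. Now apply (T1) and (ii).

(iv) If $H=G^+$, then $Hg\mapsto Hg^\tau$ is an automorphism of $Q$ that inverts every element. Conversely, let the inversion map $J$ be an automorphism. Then $R_x^J=R_x^{-1}$, so all elements of $G_Q$ have the form $(\varphi,\varphi^J)$. Since $J$ fixes $1$, the subgroup $H$ is $\tau$-invariant. By (T2) we have $H^-=1$ and $|H|=|G^+|$, whence $H=G^+$.
\end{proof}

\subsection{Abelian subgroups of index $p$}\label{Ss:Abelian}

Let $G$ be a finite $p$-group with an automorphism $\tau$, $\tau^2=1$. Suppose that $M$ is a $\tau$-invariant abelian subgroup of index $p$, and that $a\in G^-\setminus M$. We write $M$ additively and define an automorphism $E$ of $M$ by $mE=ama^{-1}$. With $e=a^p\in M$, the following relations hold on $M$:
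\begin{equation}\label{Eq:Data}
    E^p=\tau^2=1,\qquad \tau E\tau=E^{-1},\qquad eE=e,\qquad e\tau=-e.
\end{equation}
Conversely, suppose that an abelian $p$-group $M$ is given together with $E$, $\tau$ and $e$ satisfying \eqref{Eq:Data}. Then there is a unique cyclic extension $G=M\langle a\rangle$ with $|G:M|=p$, $ama^{-1}=mE$ and $a^p=e$, and $\tau$ extends to $G$ by $a^\tau=a^{-1}$.

In such a group $G_i=M(E-1)^{i-1}$ for $i\ge 2$. If $E\ne 1$, then $Z(G)$ is the kernel of $E-1$. The conjugates of a subgroup $H\le M$ are the subgroups $HE^s$, $s\in\F_p$. For $H\le M$ and $s\in\F_p$ let
\[
    \Phi_H(s):M^-\to M/H,\qquad k\mapsto kE^s+H.
\]

\begin{lemma}\label{Lm:Formula}
Let $G$, $\tau$, $M$, $a$ be as above and let $H\le M$.
\begin{enumerate}
\item[(i)] $G^-$ consists of the $p|M^-|$ elements $a^{j/2}ka^{j/2}$ with $0\le j<p$ and $k\in M^-$.
\item[(ii)] Condition \emph{(T2)} holds if and only if $\Phi_H(s)$ is bijective for every $s\in\F_p$.
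\item[(iii)] Let $(G,\tau,H)$ be a Bol triple. For $i\in\Z$ and $u=m+H\in M/H$, denote the coset $Hma^i$ by $(i,u)$. Then in $\cQ(G,\tau,H)$ we have $(i+p,u)=(i,u+e)$ and
\[
    (i,u)(j,v)=\bigl(i+j,\ u+v\,\Phi_H(j/2)^{-1}\Phi_H(i+j/2)\bigr).
\]
\item[(iv)] Suppose that $a^p=1$ and that $M$ is characteristic in $G$. An automorphism $\sigma$ of $M$ extends to an automorphism of $G$ commuting with $\tau$ if and only if $\sigma\tau=\tau\sigma$ on $M$ and $E\sigma=\sigma E^\lambda$ for some $\lambda\in\F_p^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) These elements are distinct and lie in $G^-$, and $|G^-|=p|M^-|$ by Lemma \ref{Lm:Involution}(ii).

(ii) By (i), the first half of (T2) says that $|M^-|=|M/H|$. The second half says that $M^-E^s\cap H=0$ for all $s$.

(iii) The element $a^{j/2}ka^{j/2}$ of $G^-$ sends $Hma^i$ to $H(m+kE^{i+j/2})a^{i+j}$. Taking $m=0$ and $i=0$, we see that it induces the right translation by $(j,k\Phi_H(j/2))$.

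(iv) An extension of $\sigma$ maps $a$ into some coset $Ma^\lambda$ with $\lambda\ne 0$, which gives $E\sigma=\sigma E^\lambda$. For the converse, extend $\sigma$ by $a\mapsto a^\lambda$.
\end{proof}

\section{The groups of Bol loops of order $p^3$}\label{Sc:Groups}

In this section $(G,\tau,H)$ is a Bol triple whose loop is nonassociative of order $p^3$. Thus $H$ is not normal in $G$, the group $G$ is not abelian, and $|H|=|G^+|$. Parts (ii) and (iv) of Lemma \ref{Lm:Involution} show that every coset of $G_2$ meets $G^-$, that every subgroup containing $G_2$ is $\tau$-invariant, and that
\begin{equation}\label{Eq:Layers}
    p^3=|G^-|=\prod_{i\text{ odd}}|G_i:G_{i+1}|.
\end{equation}

\begin{lemma}\label{Lm:Class2}
Suppose that $G$ has class $2$. Then $G^+=G_2$ has order $p^2$, and $M=H\times G_2$ is an abelian subgroup of index $p$ in $G$.
\end{lemma}
\begin{proof}
Lemma \ref{Lm:Involution}(iv) gives $G^+=G_2\le Z(G)$. Hence $H\cap G_2=1$ by (T3), and $M=H\times G_2$ is an abelian subgroup of order $|G_2|^2$. It is a proper subgroup of $G$, and $|G|=p^3|G_2|$, so $|G_2|\in\{p,p^2\}$. Let $h\in H$ be a noncentral element. If $|G_2|=p$, then the conjugacy class of $h$ is the entire coset $hG_2$. This coset meets $G^-$, contrary to (T2).
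\end{proof}

\begin{lemma}\label{Lm:Class34}
Suppose that $G$ has class $n\ge 3$. Then:
\begin{enumerate}
\item[(i)] $n\in\{3,4\}$, $|G:G_2|=p^2$, and $|G_i:G_{i+1}|=p$ for $2\le i\le n$.
\item[(ii)] $M=C_G(G_2)$ is an abelian subgroup of index $p$ containing $G_2$, and $Z(G)=G_n$.
\item[(iii)] $H\le M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $G/G_2$ is not cyclic and $G_3\ne G_4$. So \eqref{Eq:Layers} forces $G/G_2\cong\Z_p\times\Z_p$, $|G_3:G_4|=p$ and $G_5=G_6$, that is, $G_5=1$. It also follows that $|G_2:G_3|=p$. By Lemma \ref{Lm:Involution} there is $c\in G^+$ with $G_2=\langle c\rangle G_3$. As $[G_2,G_3]\le G_5=1$, the group $G_2$ is abelian.

The map $g\mapsto[c,g]G_4$ is a homomorphism from $G$ onto $G_3/G_4$. Its kernel $M$ has index $p$ and contains $G_2$, so $M=\langle b\rangle G_2$ for some $b\in G^-$. The commutator $[c,b]$ lies in $G_4$, which is central and fixed pointwise by $\tau$. Therefore
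\[
    [c,b]=[c,b]^\tau=[c,b^{-1}]=[c,b]^{-1},
\]
and $[c,b]=1$. This shows that $c\in Z(M)$. In the nilpotent group $G/Z(M)$ the second and third terms of the lower central series now coincide, so $G_2\le Z(M)$. Thus $M/Z(M)$ is cyclic and $M$ is abelian. Since $G_2$ is not central, $M=C_G(G_2)$.

Choose $a\in G^-\setminus M$ and use the notation of Subsection \ref{Ss:Abelian}. The endomorphism $E-1$ maps each factor of the series $M>G_2>G_3>\cdots$ onto the next one, so all nontrivial factors have order $p$. Its kernel $Z(G)$ has order $|M:G_2|=p$, whence $Z(G)=G_n$. This proves (i) and (ii).

If $g\in G\setminus M$, then $G=M\langle g\rangle$, and $m\mapsto[g,m]$ is a homomorphism from $M$ onto $G_2$. The conjugacy class of $g$ is therefore $gG_2$. It meets $G^-$, so $g\notin H$ by (T2).
\end{proof}

In all cases we are in the situation of Subsection \ref{Ss:Abelian}, with $H\le M$.

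\section{The centrally nilpotent Bol loops of order $p^3$}\label{Sc:Nilpotent}

\subsection{The multiplication formula}

Let $(G,\tau,H)$ be as in Section \ref{Sc:Groups}, with $G$ of class $3$. By Lemmas \ref{Lm:Involution} and \ref{Lm:Class34} we have $|G|=p^4$ and $|H|=|G^+|=p$. Moreover $G_2=G^+\oplus G_3$, where $G_3=G_2^-=Z(G)$, and $|M^-|=p^2$.

Call $(a,b)$ a \emph{frame} if $a\in G^-\setminus M$ and $b\in M^-\setminus G_3$. Given a frame, define $c\in G^+$ and $z\in G_3$ by $bE=b+c+z$. Applying $\tau$ we get $bE^{-1}=b-c+z$, and applying $E$ to this equation we get $cE=c+2z$. The element $b(E-1)^2=c(E-1)=2z$ generates $G_3$, so $z\ne 0$ and $c\ne 0$. By induction,
\begin{equation}\label{Eq:Action}
    bE^s=b+sc+s^2z,\qquad cE^s=c+2sz,\qquad zE^s=z.
\end{equation}

The elements $a^p$ and $pb$ lie in $G_2^-=\langle z\rangle$. If $h=yb+xc+wz$ and $p$ does not divide $y$, then $hE^s\in M^-$ for $s=-x/y$, so $h\notin H$ by (T2). Hence $H\le\langle c,z\rangle$, and (T2) also gives $H\ne\langle z\rangle$. Thus there are unique $\alpha$, $\beta$, $\mu\in\F_p$ such that
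\begin{equation}\label{Eq:Parameters}
    a^p=\alpha z,\qquad pb=(\beta+\varepsilon)z,\qquad H=\langle c-\mu z\rangle.
\end{equation}
We call $(\alpha,\beta,\mu)$ the \emph{parameters} of the frame. They determine the triple up to isomorphism.

\begin{proposition}\label{Pr:N}
Up to isomorphism, the nonassociative right Bol loops of order $p^3$ whose triple has a group of class $3$ are precisely the loops $N(\alpha,\beta,\mu)$.
\end{proposition}
\begin{proof}
We first show that all parameters occur. Let $M$ be the abelian group of order $p^3$ with generators $b$, $c$, $z$ and relations $pb=(\beta+\varepsilon)z$, $pc=pz=0$. Define $E$ by \eqref{Eq:Action}, let $\tau$ fix $c$ and negate $b$ and $z$, and let $e=\alpha z$. Then \eqref{Eq:Data} holds. The resulting group $G$ has class $3$, and it is generated by $a$, $b$, $z\in G^-$. Since $Z(G)=\langle z\rangle$, we have $Z(G)^+=1$. Let $H=\langle c-\mu z\rangle$, a subgroup that is not normal, and identify $M/H$ with $M^-=\langle b,z\rangle$. Then
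\[
    (yb+vz)\Phi_H(s)=yb+\bigl(v+y(s^2+\mu s)\bigr)z,
\]
so each $\Phi_H(s)$ is bijective. By Lemma \ref{Lm:Formula}(ii), $(G,\tau,H)$ is a Bol triple.

The map $\Phi_H(j/2)^{-1}\Phi_H(i+j/2)$ adds to $yb+vz$ the element
\[
    y\bigl((i+j/2)^2-(j/2)^2+\mu i\bigr)z=iy(i+j+\mu)z.
\]
Denote the coset $H(xb+uz)a^i$ by $(i,x,u)$, where $0\le i$, $x$, $u<p$. Then Lemma \ref{Lm:Formula}(iii) becomes \eqref{Eq:N}, the two carries being produced by the first two relations in \eqref{Eq:Parameters}.
\end{proof}

\subsection{Isomorphisms and isotopisms}

\begin{proposition}\label{Pr:NIso}
The loops $N(\alpha,\beta,\mu)$ and $N(\alpha',\beta',\mu')$ are isomorphic if and only if there are $\lambda$, $t\in\F_p^*$ and $r\in\F_p$ such that
\begin{equation}\label{Eq:Change}
    \alpha'=\frac{\lambda\alpha+r\beta}{t\lambda^2},\qquad \beta'=\frac{\beta}{\lambda^2},\qquad \mu'=\frac{\mu}{\lambda}.
\end{equation}
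They are isotopic if and only if the first two equations can be satisfied.
\end{proposition}
\begin{proof}
The subgroups $M$ and $G_3$ are characteristic, so isomorphisms of triples carry frames to frames. By Proposition \ref{Pr:Triples}, we have to determine the parameters of all frames in the triple \eqref{Eq:Parameters}.

Let $S=1+E+\cdots+E^{p-1}$. In $\F_p$ we have $\sum_s s=0$ and $\sum_s s^2=-\varepsilon$. So \eqref{Eq:Action} gives $bS=pb-\varepsilon z=\beta z$ and $zS=0$.

By Lemma \ref{Lm:Formula}(i), the frames are the pairs
\[
    a'=a^{\lambda/2}ka^{\lambda/2},\qquad b'=tb+w'z,\qquad\text{where } k=rb+wz,
\]
with $0<\lambda$, $t<p$ and $0\le r$, $w$, $w'<p$. Such a change of frame replaces $E$ by $E^\lambda$ and leaves $S$ unchanged. From $b'E^\lambda=b'+t\lambda c+t\lambda^2z$ we read off $c'=t\lambda c$ and $z'=t\lambda^2z$. Hence $H=\langle c'-(\mu/\lambda)z'\rangle$ and $b'S=t\beta z=(\beta/\lambda^2)z'$. Finally, $a'$ is conjugate to $ka^\lambda$, and
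\[
    (ka^\lambda)^p=kS+\lambda\alpha z=(r\beta+\lambda\alpha)z.
\]
This element is central, so it equals $(a')^p$. We have obtained \eqref{Eq:Change}.

The conjugates of $H$ are the subgroups $HE^s=\langle c-(\mu-2s)z\rangle$. Thus conjugation changes $\mu$ arbitrarily and does not affect $\alpha$ and $\beta$. The last claim follows from Proposition \ref{Pr:Triples}(ii).
\end{proof}

\section{The Bol loops of order $p^3$ with trivial center}\label{Sc:Centerless}

In the two remaining cases $M$ will turn out to be a space of polynomials in a variable $X$, with
\begin{equation}\label{Eq:Model}
    E:m(X)\mapsto m(X+1),\qquad \tau:m(X)\mapsto m(-X),\qquad e=0.
\end{equation}
These data satisfy \eqref{Eq:Data}, and $M^-$ consists of the odd polynomials.

\subsection{Quadratic polynomials}

Let $V=\F_p^2$, and let $A=M\rtimes\langle a\rangle$ be the group given by \eqref{Eq:Model} on the space $M=V\oplus VX$ of polynomials of degree at most $1$ with coefficients in $V$. It has order $p^5$ and class $2$. Its center is $V=M^+$, we have $|A^-|=p^3$, and $A$ is generated by $a$ and $M^-=VX$. Two distinct abelian subgroups of index $p$ would intersect in a central subgroup of index $p^2$. So $M$ is the only such subgroup, and it is characteristic.

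The complements of $V$ in $M$ are the subspaces
\[
    H_\Theta=\setof{vX+v\Theta}{v\in V},
\]
where $\Theta$ is a $2\times 2$ matrix over $\F_p$.

\begin{lemma}\label{Lm:ModelA}
Let $(G,\tau,H)$ be as in Section \ref{Sc:Groups}, with $G$ of class $2$. Then $(G,\tau,H)\cong(A,\tau,H_\Theta)$ for some $\Theta$.
\end{lemma}
\begin{proof}
Take $M$ from Lemma \ref{Lm:Class2} and choose $a\in G^-\setminus M$. Both $M^+=G_2$ and $M^-$ have order $p^2$. The endomorphism $D=E-1$ annihilates $M^+$ and has image $M^+$, so it maps $M^-$ isomorphically onto $M^+$. As $D^2=0$, we have $pD=E^p-1=0$. Hence $M^+$ is elementary abelian, and we identify it with $V$. The element $a^p\in M^-$ is annihilated by $D$, so it is trivial. If we write $vX$ for the element of $M^-$ with $(vX)D=v$, then \eqref{Eq:Model} holds. By Lemma \ref{Lm:Class2}, $H$ is a complement of $V$.
\end{proof}

\begin{proposition}\label{Pr:Quadratic}
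Up to isomorphism, the nonassociative right Bol loops of order $p^3$ whose triple has a group of class $2$ are precisely the loops $Q_f$ with $f$ admissible of degree $2$. The criteria for isomorphism and isotopism in Theorem \ref{Th:Main}(iii) hold for these loops.
\end{proposition}
\begin{proof}
Identify $M^-=VX$ and $M/H_\Theta$ with $V$ in the obvious way. Since $(vX)E^s=vX+sv$ is congruent to $sv-v\Theta$ modulo $H_\Theta$, we have $\Phi_{H_\Theta}(s)=sI-\Theta$. Conditions (T1) and (T3) hold for every $\Theta$. By Lemma \ref{Lm:Formula}(ii), $(A,\tau,H_\Theta)$ is a Bol triple if and only if the characteristic polynomial $f$ of $\Theta$ has no root in $\F_p$, that is, $f$ is irreducible. The loop is nonassociative because $H_\Theta$ meets the center trivially and so is not normal.

Let $\sigma$ be an automorphism of $M$ commuting with $\tau$. It preserves $V$ and $VX$, say $(vX)\sigma=(vP)X$ with $P\in GL(2,p)$. The condition $E\sigma=\sigma E^\lambda$ is then equivalent to $v\sigma=\lambda vP$ for all $v\in V$. In that case
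\[
    H_\Theta\sigma=H_{\lambda P^{-1}\Theta P}.
\]
By Lemma \ref{Lm:Formula}(iv) and Proposition \ref{Pr:Triples}, the matrices $\Theta$ and $\Theta'$ give isomorphic loops if and only if $\Theta'$ is similar to $\lambda\Theta$ for some $\lambda\ne 0$. Since $H_\Theta E^r=H_{\Theta+rI}$, they give isotopic loops if and only if $\Theta'$ is similar to $\lambda(\Theta+rI)$ for some $\lambda\ne 0$ and some $r$.

Matrices with the same irreducible characteristic polynomial are similar. This yields the two criteria. It also allows us to take $\Theta=-\Phi_f(0)$, in which case $sI-\Theta=\Phi_f(s)$ and Lemma \ref{Lm:Formula}(iii) becomes \eqref{Eq:Qf}.
\end{proof}

\begin{remark}
The construction of the triple $(A,\tau,H_\Theta)$ works equally well for $V=\F_p^{n-1}$ and any matrix $\Theta$ without eigenvalues in $\F_p$. By Lemma \ref{Lm:Dictionary}(ii), there is a right Bol loop of order $p^n$ with trivial center for every odd prime $p$ and every $n\ge 3$.
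\end{remark}

\subsection{Cubic polynomials}

For $p>3$, let $B=M\rtimes\langle a\rangle$ be the group given by \eqref{Eq:Model} on the space $M$ of polynomials of degree at most $3$ over $\F_p$. The difference operator $E-1$ lowers the degree of a nonconstant element of $M$ by exactly one. Hence $B$ has order $p^5$ and class $4$, and $B_2$, $B_3$, $B_4=Z(B)$ consist of the polynomials of degree at most $2$, $1$, $0$, respectively. The subgroup $M=C_B(B_2)$ is characteristic. We have $M^-=\langle X,X^3\rangle$ and $|B^-|=p^3$, and $B$ is generated by $a$ and $X^3$.

\begin{lemma}\label{Lm:ModelB}
Let $(G,\tau,H)$ be as in Section \ref{Sc:Groups}, with $G$ of class $4$. Then $p>3$, and the triple is isomorphic to one in which $G=B$, $\tau$ is given by \eqref{Eq:Model}, and $H$ is a complement of $B_3$ in $M$.
\end{lemma}
\begin{proof}
By Lemmas \ref{Lm:Involution} and \ref{Lm:Class34} we have $|M|=p^4$, $|H|=p^2$ and $Z(G)=G_4\le G^+$. Choose $a\in G^-\setminus M$. Then $a^p\in Z(G)^-$, so $a^p=1$.

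We claim that $H\cap G_3=0$. By (T3), $H\cap G_4=0$. An element $h\in G_3\setminus G_4$ is not central, so its conjugacy class is the entire coset $h+G_4$. This coset meets $G^-$ because $\tau$ inverts $G_3/G_4$. Thus $h\notin H$ by (T2), and the claim follows. Comparing orders, we get $M=H\oplus G_3$.

Each of the groups $G_3$ and $M/G_3$ is the direct sum of a subgroup of order $p$ fixed by $\tau$ and a subgroup of order $p$ inverted by $\tau$. Since $H\cong M/G_3$, the group $M=H\oplus G_3$ is elementary abelian. Therefore $(E-1)^p=E^p-1=0$ on $M$. But $M(E-1)^3=G_4\ne 0$, so $p>3$.

Choose $b\in M^-\setminus G_2$. The elements $b(E-1)^i$ with $0\le i\le 3$ form a basis of $M$, and $(E-1)^4=0$. By \eqref{Eq:Data}, $\tau$ maps $b(E-1)^i$ to $-b(E^{-1}-1)^i$. All of this is also true for the element $X^3$ of $B$. So the linear map $b(E-1)^i\mapsto X^3(E-1)^i$ intertwines the actions of $E$ and of $\tau$, and it extends to the required isomorphism by $a\mapsto a$.
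\end{proof}

The complements of $B_3$ in $M$ are the subspaces
\begin{equation}\label{Eq:Pencil}
    H=\langle X^2-c_1X-c_0,\ X^3-d_1X-d_0\rangle,\qquad c_0,\,c_1,\,d_0,\,d_1\in\F_p.
\end{equation}
We use the basis $X$, $X^3$ of $M^-$ and the basis $1$, $X$ of $M/H$. Reducing $X+s$ and $(X+s)^3$ modulo $H$, we find
\begin{equation}\label{Eq:CubicPhi}
    \Phi_H(s)=\begin{pmatrix} s&1\\ s^3+3c_0s+d_0&3s^2+3c_1s+d_1\end{pmatrix}.
\end{equation}
Thus $\det\Phi_H(s)=2f_H(s)$, where $f_H$ is the monic cubic defined by
\begin{equation}\label{Eq:fH}
    2f_H(X)=2X^3+3c_1X^2+(d_1-3c_0)X-d_0.
\end{equation}
Since $p>3$, the subspace $H$ is determined by $f_H$ and $c_0$, and both can be prescribed freely.

\begin{proposition}\label{Pr:Cubic}
Up to isomorphism, the nonassociative right Bol loops of order $p^3$ whose triple has a group of class $4$ are precisely the loops $Q_f$ with $f$ admissible of degree $3$. The criteria for isomorphism and isotopism in Theorem \ref{Th:Main}(iii) hold for these loops.
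\end{proposition}
\begin{proof}
By Lemma \ref{Lm:ModelB}, we may assume that $p>3$ and consider the triples $(B,\tau,H)$ with $H$ as in \eqref{Eq:Pencil}. They satisfy (T1) and (T3), and $H$ is not normal because it meets the center trivially. By Lemma \ref{Lm:Formula}(ii), condition (T2) holds if and only if $f_H$ has no root in $\F_p$, that is, $f_H$ is irreducible.

For $r\in\F_p$ and $\lambda\in\F_p^*$ consider the automorphisms
\[
    \delta_r:m\mapsto m+rm'',\qquad \sigma_\lambda:m(X)\mapsto m(\lambda X)
\]
of $M$, where $m''$ is the second derivative. Both commute with $\tau$. Moreover $\delta_r$ commutes with $E$, and $E\sigma_\lambda=\sigma_\lambda E^{1/\lambda}$. We claim that the automorphisms described in Lemma \ref{Lm:Formula}(iv) are exactly the maps $t\delta_r\sigma_\lambda$ with $t\in\F_p^*$. Let $\sigma$ be one of these automorphisms. After composing it with some $\sigma_\lambda^{-1}$, we can assume that $\sigma$ commutes with $E$. It is then determined by the image of $X^3$. This image lies in $M^-\setminus B_2$, so it has the form $t(X^3+6rX)$, and $\sigma=t\delta_r$ as claimed.

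Scalars fix $H$. The map $\delta_r$ replaces $(c_1,c_0,d_1,d_0)$ by $(c_1,c_0-2r,d_1-6r,d_0)$. By \eqref{Eq:fH} it preserves $f_H$, and any two subspaces with the same polynomial $f_H$ are related by some $\delta_r$. The map $\sigma_\lambda$ replaces $(c_1,c_0,d_1,d_0)$ by $(c_1/\lambda,c_0/\lambda^2,d_1/\lambda^2,d_0/\lambda^3)$, and hence $f_H(X)$ by $\lambda^{-3}f_H(\lambda X)$. The isomorphism criterion now follows from Proposition \ref{Pr:Triples}(i). In particular, we can assume that $c_0=0$. Then \eqref{Eq:CubicPhi} is the matrix $\Phi_f(s)$ for $f=f_H$, and Lemma \ref{Lm:Formula}(iii) becomes \eqref{Eq:Qf}.

It remains to consider the conjugates $HE^r$. The map $\Phi_{HE^r}(s)$ is $\Phi_H(s-r)$ followed by the isomorphism $M/H\to M/HE^r$ induced by $E^r$. So the functions $f_{HE^r}(s)$ and $f_H(s-r)$ on $\F_p$ differ by a constant factor. Both are given by monic cubics and $p>3$, so $f_{HE^r}(X)=f_H(X-r)$. Proposition \ref{Pr:Triples}(ii) gives the isotopism criterion.
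\end{proof}

\section{The Bol loops of order $p^3$ up to isomorphism and isotopism}\label{Sc:Count}

\begin{lemma}\label{Lm:Count}
The loops $Q_f$ with $\deg f=2$ form $(p+1)/2$ isomorphism classes and one isotopism class. For $p>3$, the loops $Q_f$ with $\deg f=3$ form $(p^2+p+4\eta)/3$ isomorphism classes and $(p+1+4\eta)/3$ isotopism classes, where $\eta=1$ if $p\equiv 1\pmod 3$ and $\eta=0$ otherwise.
\end{lemma}
\begin{proof}
We count the orbits of $\F_p^*$, acting by $f\mapsto\lambda^{-n}f(\lambda X)$, by averaging the numbers of fixed points. An admissible polynomial has $f_0\ne 0$. So it is fixed by $\lambda\ne 1$ if and only if $\lambda^n=1$ and $f=X^n+f_0$.

There are $(p^2-p)/2$ monic irreducible quadratics, and $(p-1)/2$ of them are fixed by $-1$. This gives $(p+1)/2$ orbits. By completing the square and scaling, each of them can be brought to the form $X^2-\nu$.

There are $(p^3-p)/3$ monic irreducible cubics. The field $\F_p$ contains $2\eta$ nontrivial cube roots of unity. If $\eta=1$, each of them fixes the $2(p-1)/3$ polynomials $X^3+f_0$ with $f_0$ a non-cube. The number of orbits is therefore
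\[
    \frac{1}{p-1}\left(\frac{p^3-p}{3}+\frac{4\eta(p-1)}{3}\right)=\frac{p^2+p+4\eta}{3}.
\]
Among the $p$ translates of a cubic exactly one has $f_2=0$, and an affine substitution relating two cubics with $f_2=0$ is a scaling. So the isotopism classes correspond to the orbits of $\F_p^*$ on the $(p^2-1)/3$ monic irreducible cubics with $f_2=0$. The fixed points of the elements $\lambda\ne 1$ are the same as before, and we obtain $(p+1+4\eta)/3$ orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
(i) By Proposition \ref{Pr:Triples} and Section \ref{Sc:Groups}, a nonassociative right Bol loop of order $p^3$ comes from a Bol triple $(G,\tau,H)$ with $G$ of class $2$, $3$ or $4$. These cases are settled by Propositions \ref{Pr:Quadratic}, \ref{Pr:N} and \ref{Pr:Cubic}. By Proposition \ref{Pr:Triples}(ii), loops from different cases are not isotopic.

(ii) Here $Z(G)=Z(G)^-=\langle z\rangle$. By Lemma \ref{Lm:Dictionary}(ii), the center of $N(\alpha,\beta,\mu)$ consists of the elements $(0,0,u)$, and the quotient by it is $\Z_p\times\Z_p$.

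If $\beta=0$, then \eqref{Eq:Change} multiplies $\alpha$ and $\mu$ by independent nonzero scalars, which leaves four classes. If $\beta\ne 0$, then $\alpha'$ can be chosen freely by means of $r$, and we can arrange that $\beta$ is exactly one of $1$ and $\nu$. After that only $\lambda=\pm 1$ is allowed, so $\mu$ is determined up to sign. This leaves $p+1$ classes. The claim on isotopism follows from Proposition \ref{Pr:NIso} in the same way.

By Lemma \ref{Lm:Dictionary}(iv), $N(\alpha,\beta,\mu)$ is right Bruck if and only if $H=\langle c\rangle$, that is, $\mu=0$. No $Q_f$ is right Bruck, because in its triple $Z(G)^+\ne 1$, and so $H\ne G^+$ by (T3).

(iii) The criteria are contained in Propositions \ref{Pr:Quadratic} and \ref{Pr:Cubic}. In both $A$ and $B$ the center is fixed pointwise by $\tau$, so $Z(Q_f)=1$. In both groups $M$ is elementary abelian and $1+E+\cdots+E^{p-1}=(E-1)^{p-1}=0$, so $(ma^i)^p=1$ for all $m$ and $i$. Hence $Q_f$ has exponent $p$.

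(iv) The five groups are pairwise non-isotopic and are not isotopic to nonassociative loops, by Proposition \ref{Pr:Triples}(ii) and Lemma \ref{Lm:Dictionary}(i). For $p=3$ we get $5+8+2=15$ isomorphism classes and $5+4+1=10$ isotopism classes. For $p>3$, part (ii) and Lemma \ref{Lm:Count} give
\[
    5+(p+5)+\frac{p+1}{2}+\frac{p^2+p+4\eta}{3}=\frac{2p^2+11p+63+8\eta}{6}
\]
isomorphism classes and $5+4+1+(p+1+4\eta)/3=(p+31+4\eta)/3$ isotopism classes.

(v) In all three cases $H\cap Z(G)=1$. So Lemma \ref{Lm:Dictionary}(iii) gives the claims on the middle and right nuclei and on the right multiplication group. The subgroup $H$ is not normal and lies in the abelian maximal subgroup $M$, so $N_G(H)=M$. By Lemma \ref{Lm:Dictionary}(i), the left nucleus consists of the $p^2$ elements with first coordinate $0$ in \eqref{Eq:N} or \eqref{Eq:Qf}. It is the kernel of the projection onto the first coordinate, and therefore normal.
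\end{proof}

\section{Open problems}

For a right Bol loop of order $p^4$, the analog of \eqref{Eq:Layers} shows that the group of its triple has class at most $6$.

\begin{problem}
Find all right Bol loops of order $p^4$, $p$ an odd prime.
\end{problem}

By Theorem \ref{Th:Main}(iv), the following question has a positive answer for $n=3$, with $m=3$.

\begin{problem}
Fix $n\ge 4$. Is there an integer $m$ such that, on each residue class of primes modulo $m$, the number of right Bol loops of order $p^n$ is a polynomial in $p$?
\end{problem}

The two loops $Q_f$ of order $27$ have solvable multiplication groups of order $2^63^7$ \cite{FK}.

\begin{problem}
Describe the group generated by all left and right translations of $Q_f$. For which cubic polynomials $f$, if any, is it solvable?
\end{problem}

\end{document}
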